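\documentclass[leqno]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\C{{\mathbb C}}
\def\R{{\mathbb R}}
\def\E{{\mathbb E}}
\def\EE{{\mathcal E}}
\def\GG{{\mathcal G}}
\def\TT{{\mathcal T}}
\def\FF{{\mathcal F}}
\def\NN{{\mathcal N}}
\def\LL{{\mathcal L}}
\def\DD{{\mathcal D}}
\def\UU{{\mathcal U}}
\def\eps{\varepsilon}
\def\op{{\rm op}_\eps}
\def\tr{{\rm tr}}
\def\WP{{\rm WP}}
\def\d{{\rm d}}
\def\e{{\rm e}}
\def\proj#1{|#1\rangle\langle #1|}

\title[An Egorov theorem for arbitrary crossings]{An Egorov theorem for arbitrary crossings of eigenvalue surfaces under a weak random force}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
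We study semi-classical Schr\"odinger systems with a matrix-valued potential and a random force, whose amplitude $\nu$ may vanish with the semi-classical parameter $\eps$. For $\nu\ge\eps^\kappa$, $\kappa<1/6$, we approximate the averaged dynamics in trace norm by a Markov process of classical trajectories that carry finitely many electronic vectors. Nothing is assumed about the eigenvalues. The number of levels, the type of crossing, the number of passages and the initial state are arbitrary, and the approximation lasts for polynomially long times. For avoided crossings we prove that Landau--Zener surface hopping holds in operator norm, for any number of passages, as soon as $\eps\ll\nu\ll1$. Both thresholds on the noise are sharp for these statements.
\end{abstract}

\maketitle

\section{Introduction}

Our subject is the Schr\"odinger system
\begin{equation}\label{eq:schro}
\left\{\begin{array}{l}
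i\eps\partial_t\psi_t=-\frac{\eps^2}{2}\Delta_q\psi_t+V(q)\psi_t-\nu\,\dot B_t\cdot q\,\psi_t,\qquad q\in\R^d,\\
\psi_{t=0}=\psi_0\in L^2(\R^d,\C^N),
\end{array}\right.
\end{equation}
where $V$ takes its values in the Hermitian $N\times N$ matrices, $B$ is a Brownian motion in $\R^d$, and $0\le\nu\le1$. For $\nu=0$ this is the Born--Oppenheimer model of nuclei moving on $N$ coupled electronic levels. The last term is a scalar random force, the simplest model of an environment. We allow $\nu\to0$ as $\eps\to0$, in which case the force disappears from Newton's equations.

\medskip
A basic question of non-adiabatic dynamics is whether such a system can be described by classical trajectories that carry a finite amount of electronic information. Chemists use descriptions of this kind \cite{Tu} for molecules with many levels and crossings of unknown geometry. The mathematical theory, in contrast, treats one type of crossing at a time. We show that a vanishing amount of noise makes a trajectory description valid for every potential.

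\subsection{The averaged dynamics}
Let $U_t$ be the random unitary propagator of \eqref{eq:schro}, which is constructed in \S\ref{sec:prop}. We study its average action on states and on observables,
$$
\EE^t\rho=\E\,U_t\rho\,U_t^*,\qquad \EE^{t*}A=\E\,U_t^*A\,U_t .
$$
These semigroups contract the trace norm $\|\cdot\|_1$ and the operator norm $\|\cdot\|$, respectively. With $\hat p=-i\eps\nabla_q$ and $H=\frac12\hat p^2+V(\hat q)$, the first one has the Lindblad generator
\begin{equation}\label{eq:lindblad}
\GG\rho=-\frac i\eps[H,\rho]-\frac{\nu^2}{2\eps^2}\sum_{j=1}^d[\hat q_j,[\hat q_j,\rho]].
\end{equation}
The generator $\GG^*$ of the second has the opposite sign in the first term. We write $\op(a)$ for the Weyl quantization of a symbol $a$, and
$$
\TT(z)=\exp\!\left(\tfrac i\eps(p\cdot\hat q-q\cdot\hat p)\right),\qquad z=(q,p),
$$
for the phase space translations.

\subsection{Surface hopping}
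Take $\nu=0$. If the eigenvalues of $V$ are separated, Egorov's theorem transports the observables of each level along the flow of that level. Near a crossing the levels exchange mass. These transitions were computed for wave packets by Hagedorn and Joye \cite{Hag,HJ} and for Wigner measures by Fermanian Kammerer and G\'erard \cite{FG}. Colin de Verdi\`ere \cite{CdV} found the normal forms. For conical crossings, the papers \cite{LT,FL08} recast the dynamics as a Markov process that hops with the Landau--Zener probability.

Our starting point is the work of Fermanian Kammerer and Lasser \cite{FL17}. They justify this process for avoided crossings of two levels, uniformly in the gap and with a time-averaged error $O(\eps^{1/32})$, for data on one level and one transverse passage. Later work treats wave packets at or near conical intersections \cite{FGH,Cu} and the propagator for smooth crossings of codimension one \cite{FLR}. All these results rest on a local model of the crossing and on transversality. The convergence theorem of Lu and Zhou \cite{LZ} assumes bounded non-adiabatic couplings, which excludes the Landau--Zener regime.

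The experiments in \cite[\S6.3]{FL17} exhibit two obstacles to a general theory. In Tully's dual crossing, the branches created by one passage interfere at the next. In his extended crossing, transitions occur although the gap has no minimum.

\subsection{Decoherence}
For scalar Hamiltonians, weak noise extends the classical limit far beyond the Ehrenfest time. This was proved by Hern\'andez, Ranard and Riedel \cite{HRR}, see also \cite{GZ,Sm}. These results need bounds on the derivatives of the classical Hamiltonian, which eigenvalues do not satisfy near a crossing.

For systems, hybrid quantum-classical equations have been derived from decoherence in the physics literature \cite{DH,LO}, and trajectory schemes based on measurement have been proposed in chemistry \cite{FX}. To our knowledge, these derivations come without error estimates.

\subsection{Aim and organisation of the paper}
Our main result, Theorem~\ref{thm:main}, is an Egorov theorem whose only hypothesis on $V$ is a bound on a few derivatives. It covers avoided, conical, multiple and tangential crossings, as well as both models just mentioned. We know of no earlier error estimate for a trajectory method in this generality. Theorem~\ref{thm:LZ} returns to avoided crossings and shows that a much weaker force, $\nu\gg\eps$, already makes the Landau--Zener process correct for any number of passages.

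Several ingredients are borrowed. The unravelling of \eqref{eq:lindblad} by position measurement and its stationary Gaussian go back to Di\'osi \cite{Di,DK}. Moving oscillator bases were introduced as a numerical device by Schack, Brun and Percival \cite{SBP}. The trace norm comparison with a mixture of wave packets follows \cite{HRR}. The main new point is an estimate on the excited states of the moving basis in which $V$ enters only through its derivatives, so that $V$ is never diagonalized.

Section~\ref{sec:results} contains the statements. Section~\ref{sec:loss} shows that the dynamics forgets small displacements. Section~\ref{sec:reduction} reduces the system to a damped oscillator, and Section~\ref{sec:proof} proves the main theorem. Section~\ref{sec:LZ} treats avoided crossings, and Section~\ref{sec:sharp} the sharpness of the thresholds. Classical transport is proved in Appendix~\ref{app}.

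\section{Two Egorov theorems}\label{sec:results}

\subsection{The random trajectories}
For $\nu>0$ we set
$$
\omega=\frac{\nu}{\sqrt\eps},\qquad \sigma=\sqrt{\frac\eps\omega},\qquad
\mu=\frac{\sigma}{\eps\omega}=\frac{\eps^{1/4}}{\nu^{3/2}},\qquad \tau_*=\Big(\frac\eps\nu\Big)^{2/5}.
$$
The noise localizes the nuclei at the rate $\omega$ on the length $\sigma$. The small parameter $\mu$ compares the impulse of a unit force during the time $1/\omega$ with the momentum spread $\eps/\sigma$.

On $L^2(\R^d_x,\C^N)$ we use
$$
A_j=\tfrac1{\sqrt2}\big((1-i)x_j+\partial_{x_j}\big),\qquad \NN=\sum_jA_j^*A_j,\qquad g(x)=\pi^{-d/4}\e^{-(1-i)|x|^2/2}.
$$
These are the annihilation operators, the number operator and the ground state of the harmonic oscillator, transformed by the factor $\e^{i|x|^2/2}$. Let $P_j$ be the projector on $\ker(\NN-j)$. The range $\FF_K$ of $P_{\le K}=P_0+\dots+P_K$ has dimension $N\binom{d+K}K$. We set
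$$
\WP_zu=\TT(z)\big[\sigma^{-d/2}u(\cdot/\sigma)\big],\qquad g_z=\WP_zg,\qquad
V_K(q)=\sum_{|\alpha|\le K}\frac{(\sigma x)^\alpha}{\alpha!}\,\partial^\alpha V(q).
$$

The \emph{process of order $K$} is the diffusion $(z_t,u_t)=(q_t,p_t,u_t)$ in $\R^{2d}\times(\FF_K\setminus\{0\})$ given by the It\^o equations
\begin{equation}\label{eq:process}
\begin{aligned}
\d q&=p\,\d t+\sqrt\eps\,\d Y,\qquad \d p=\nu\,\d Y,\\
\d u&=-\Big(\frac i\eps P_{\le K}V_K(q)+(1+i)\omega\NN\Big)u\,\d t+\sqrt{2\omega}\,Au\cdot\d Y,\\
\d Y&=\d\beta+2\sqrt{2\omega}\;\frac{{\rm Re}\langle u,Au\rangle}{\|u\|^2}\,\d t,
\end{aligned}
\end{equation}
where $\beta$ is a Brownian motion in $\R^d$. We attach to it a normalized wave packet $\Psi_t$ and an electronic vector $\phi_t\in\C^N$ by
$$
\Psi_t=\WP_{z_t}u_t/\|u_t\|,\qquad g\otimes\phi_t=P_0u_t/\|u_t\|.
$$

\begin{remark}
For $K=1$, write $u=g\otimes\varphi+\frac{\mu}{2\sqrt2}\sum_jA_j^*g\otimes f_j$. Then \eqref{eq:process} gives
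\begin{align*}
\d p&=\frac{{\rm Re}\langle\varphi,f\rangle}{|\varphi|^2+\mu^2|f|^2/8}\,\d t+\nu\,\d\beta,\\
\d\varphi&=-\frac i\eps V\varphi\,\d t-\frac i{4\nu^2}\nabla V\cdot f\,\d t+\frac1{2\nu}f\cdot\d Y,\\
\dot f&=-\frac i\eps Vf-(1+i)\omega f-2i\omega\,\nabla V\varphi .
\end{align*}
Heuristically, $f$ relaxes to $-(1+i)\nabla V\varphi$ where $V$ and $\nabla V$ commute. The nuclei then feel the mean force, while the noise term collapses $\varphi$ onto one level. The auxiliary vectors $f_j$ play a role similar to that of the moments in \cite{SS}.
\end{remark}

\subsection{The semigroup}
The process defines a Markov semigroup. We need its action on bounded matrix-valued symbols $a$. Start from $z_0=z$ and $u_0=g\otimes\phi$ with $|\phi|=1$, and put
$$
\langle\phi,(\mathcal M^ta)(z)\phi\rangle=\E\,\langle\phi_t,a(z_t)\phi_t\rangle .
$$
We shall see in \S\ref{sec:units} that the right hand side is a quadratic form in $\phi$, so that this defines a matrix $(\mathcal M^ta)(z)$. We quantize it by
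$$
{\rm op}^g_\eps(b)=(2\pi\eps)^{-d}\int\proj{g_z}\otimes b(z)\,\d z.
$$

\subsection{The result}
Fix an integer $K\ge1$.

\subsubsection*{Potential (A0)}
There is $M\ge1$ such that $\|\partial^\alpha V\|_{L^\infty}\le M$ for $1\le|\alpha|\le K+1$. The potential may depend on $\eps$ in any way.

\subsubsection*{Noise (A1)}
We have $0<\nu\le1$ and $dM\mu\le c_K$, where $c_K>0$ depends only on $K$.

\subsubsection*{Sampling (A2)}
Given a normalized $\psi_0$, let $\phi(z)=\int\overline{g_z}\,\psi_0\,\d q\in\C^N$. We draw $z_0$ with the probability density $(2\pi\eps)^{-d}|\phi(z)|^2$ and put $u_0=g\otimes\phi(z_0)/|\phi(z_0)|$.

\begin{theorem}\label{thm:main}
Assume (A0) and (A1). There is a constant $C_K$, depending only on $K$, such that the following holds with
$$
R_K(t)=C_K\,(dM)^{K+1}\,\mu^K\,\nu^{-1}\sqrt t .
$$
\begin{enumerate}
\item If the process starts from $(z,g\otimes\phi)$ with $|\phi|=1$, then for all $t\ge0$
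$$
\big\|\EE^t\big(\proj{\Psi_0}\big)-\E\,\proj{\Psi_t}\big\|_1\le R_K(t).
$$
\item If $\psi_0\in L^2(\R^d,\C^N)$ is any normalized state and the process starts according to (A2), then for all $t\ge\tau_*$
$$
\big\|\EE^t\big(\proj{\psi_0}\big)-\E\,\proj{\Psi_t}\big\|_1\le C_K\,dM\mu^{1/5}+R_K(t).
$$
\item For every smooth matrix-valued $a$, bounded with all its derivatives, and all $t\ge\tau_*$,
$$
\big\|\EE^{t*}\op(a)-{\rm op}^g_\eps(\mathcal M^ta)\big\|\le C\big(\mu^{1/5}+R_K(t)\big),
$$
where $C$ depends only on $K$, $d$, $M$ and bounds on finitely many derivatives of $a$.
\end{enumerate}
\end{theorem}

Suppose that $V$ is smooth with bounded derivatives and that $\nu\ge\eps^\kappa$ with $\kappa<1/6$. Then $\mu$ is at most a positive power of $\eps$, and $\tau_*\le\eps^{1/3}$. For any $n$ we can therefore choose $K$ such that $R_K(t)=O(\eps^n)$ for all $t\le\eps^{-n}$. The term $\mu^{1/5}$ comes from the initial sampling alone and does not grow with time.

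The constants in (1) and (2) do not depend on $N$, and they are polynomial in $d$. The trajectories carry no weights, so that $n$ samples give a Monte Carlo error $O(n^{-1/2})$ for bounded observables. The order $K=1$ needs only a Lipschitz gradient, which all the test models of \cite{FL17} have. It converges on bounded time intervals if $\nu\gg\eps^{1/10}$.

\subsection{The Landau--Zener semigroup}
We now take $N=2$ and
\begin{equation}\label{eq:avoided}
V=\begin{pmatrix}E_1&\delta c\\ \delta\bar c&E_2\end{pmatrix},\qquad \delta\to0,\qquad \frac{\delta^2}\eps\to\theta\in[0,\infty].
\end{equation}
The real functions $E_1,E_2$ and the complex function $c$ are smooth and independent of $\eps$, with bounded derivatives of every positive order. We assume that $c$ is bounded and does not vanish on $S=\{E_1=E_2\}$. The dual crossing has this form.

A trajectory with label $j\in\{1,2\}$ follows the flow $\Phi_j^t$ of $\frac12|p|^2+E_j(q)$. A point $(q,p)$ with $q\in S$ is \emph{transverse} if $p\cdot\nabla(E_1-E_2)(q)\ne0$. At such a point the trajectory keeps its label with probability
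$$
T(q,p)=\exp\Big(-\frac{2\pi\theta\,|c(q)|^2}{|p\cdot\nabla(E_1-E_2)(q)|}\Big)
$$
and changes it otherwise. This is the rule of \cite{FL17} in diabatic labels, without the momentum drift, which is $O(\delta)$. We identify functions on $\R^{2d}\times\{1,2\}$ with diagonal symbols and write $\LL^ta$ for the expectation of $a$ at time $t$.

Let $\Omega_t$ be the set of points $z$ from which, for both labels and all possible hops, there issue only finitely many branches on $[0,t]$, each meeting $S$ only at transverse points and not at the times $0$ and $t$. By the implicit function theorem, $\Omega_t$ is open and $\LL^ta$ is smooth on it if $a$ is smooth. Different branches are allowed to meet.

\begin{theorem}\label{thm:LZ}
Let $V$ be as in \eqref{eq:avoided}, let $t>0$, and assume $\nu\to0$ and $\nu/\eps\to\infty$. Then, for every diagonal symbol $a$ with entries in $\mathcal C_c^\infty(\R^{2d})$ and every scalar $f\in\mathcal C_c^\infty(\Omega_t)$,
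$$
\big\|\op(f)\,\EE^{t*}\op(a)-\op(f\LL^ta)\big\|\longrightarrow0\qquad(\eps\to0).
$$
\end{theorem}

Thus the Landau--Zener process is correct at each fixed time, for all data localized in $\Omega_t$, on one level or on both. Where both theorems apply, the process \eqref{eq:process} reproduces Landau--Zener hopping, although no hopping rule was built into it.

\subsection{The two thresholds}

\begin{proposition}\label{prop:sharp}
\begin{enumerate}
\item Let $0<\theta<\infty$ and suppose that a transverse point exists. If $\nu=O(\eps)$, in particular if $\nu=0$, then the conclusion of Theorem~\ref{thm:LZ} is false for all small $t>0$.
\item Let $d=1$, $V(q)={\rm diag}(q,-q)$, $\psi_0=g_{(0,0)}\otimes(e_1+e_2)/\sqrt2$ and $\mu\to\infty$, that is, $\nu\ll\eps^{1/6}$. Fix $K$. At time $t=\mu^{-1/2}\omega^{-1}$, the state $\EE^t(\proj{\psi_0})$ has trace distance at least $1-o(1)$ from every mixture of normalized packets $\WP_zu$ with $u\in\FF_K$.
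\end{enumerate}
\end{proposition}

The exponent $1/6$ is also dictated by scaling. For affine $V$, the substitution $q=\eps^{2/3}q'$, $t=\eps^{1/3}t'$ replaces $(\eps,\nu)$ by $(1,\nu\eps^{-1/6})$ and leaves $\nabla V$ unchanged. Below the threshold, no semi-classical parameter remains.

Our theorems concern the averaged dynamics and do not describe the closed system. For instance, the noise of Theorem~\ref{thm:main} displaces a trajectory by much more than $\sqrt\eps$, which matters for a wave packet aimed at a conical point. We obtain no rate in Theorem~\ref{thm:LZ}, and we do not claim that the exponent $1/5$ is optimal.

\section{Loss of coherence}\label{sec:loss}

In this section $V$ is only assumed to be Lipschitz, with constant $\Lambda$.

\subsection{The random propagator}\label{sec:prop}
The operator $H$ is essentially self-adjoint on the Schwartz space. For a $\mathcal C^1$ path $r$ in $\R^d$, let $\widetilde U^r_t$ be the propagator of $\frac12\hat p^2+V(\hat q+r(t))$, which is a bounded perturbation of $H$. Duhamel's formula gives
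\begin{equation}\label{eq:duhamel}
\|\widetilde U^r_t-\widetilde U^{r'}_t\|\le\frac\Lambda\eps\int_0^t|r-r'|.
\end{equation}
We set
\begin{equation}\label{eq:U}
U^r_t=\TT(r(t),\dot r(t))\,\widetilde U^r_t\,\TT(r(0),\dot r(0))^*.
\end{equation}
For smooth $r$, differentiation shows that $U^r_t$ is the propagator of $H-\ddot r\cdot\hat q$, up to a scalar phase. By approximation, for every $\mathcal C^1$ path it depends, up to a phase, only on the increments of $\dot r$, and it has the composition property of a propagator. We define $U_t=U^r_t$ with $r(t)=\nu\int_0^tB$. Independence of the increments of $B$ makes $\EE^t$ a strongly continuous semigroup on the trace class.

For fixed $\eps$ and $t\to0$, we have $\E\|\widetilde U^r_t-\e^{-itH/\eps}\|=O(t^{5/2})$ by \eqref{eq:duhamel}. Expanding $\TT(r,\dot r)$ to second order, we find that operators with Schwartz kernel lie in the domains of both generators, and that \eqref{eq:lindblad} holds for them.

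\subsection{Small displacements}

\begin{lemma}\label{lem:disp}
There is an absolute constant $C$ such that, for $\zeta=(\xi,\eta)\in\R^{2d}$, $t\ge\tau_*$ and every trace class operator $\rho$,
$$
\big\|\EE^t\big(\TT(\zeta)\rho\,\TT(\zeta)^*\big)-\EE^t\rho\big\|_1\le C(1+\Lambda)\,\frac{\tau_*|\xi|+\tau_*^2|\eta|}{\eps}\,\|\rho\|_1 .
$$
\end{lemma}

\begin{proof}
By contractivity we may take $t=\tau_*$. Let $w$ be the cubic polynomial with $(w,\dot w)(0)=\zeta$ and $(w,\dot w)(t)=0$. With $m=|\xi|+t|\eta|$, we have $|w|\le Cm$ and $|\ddot w|\le Cm/t^2$ on $[0,t]$. By \eqref{eq:U} and \eqref{eq:duhamel},
$$
\|U_t^{r+w}\TT(\zeta)-U^r_t\|=\|\widetilde U_t^{r+w}-\widetilde U_t^r\|\le C\Lambda mt/\eps .
$$
Up to a phase, $U_t^{r+w}$ is the propagator of \eqref{eq:schro} for the path $B+(\dot w-\eta)/\nu$. By the Cameron--Martin formula and Pinsker's inequality, the law of this path has a density $Z$ with respect to Wiener measure, and
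$$
\E|Z-1|\le\|\ddot w\|_{L^2(0,t)}/\nu\le Cm/(\nu t^{3/2})=Cmt/\eps .
$$
Hence replacing $U_t^{r+w}$ by $U^r_t$ in the average of $U_t^{r+w}\TT(\zeta)\rho\,\TT(\zeta)^*(U_t^{r+w})^*$ costs at most $Cmt\|\rho\|_1/\eps$. Adding the two errors proves the claim.
\end{proof}

For scalar $h\in\mathcal C_c^\infty(\R^{2d})$ we have $\op(h)=\int\widetilde h(\zeta)\TT(\eps\zeta)\,\d\zeta$, where $\widetilde h$ is a Schwartz function independent of $\eps$. By duality, Lemma~\ref{lem:disp} gives
\begin{equation}\label{eq:micro}
\big\|[\op(h),\EE^{t*}A]\big\|\le C_h(1+\Lambda)\,\tau_*\,\|A\|\qquad\text{if }\tau_*\le\min(t,1),
\end{equation}
for every bounded operator $A$. Note that $\tau_*\to0$ exactly when $\nu/\eps\to\infty$.

\section{Reduction to a damped oscillator}\label{sec:reduction}

We assume (A0) and (A1), with $c_K\le1$.

\subsection{The new units}\label{sec:units}
The substitution $q=\sigma x$, $s=\omega t$ turns \eqref{eq:schro} into the same equation with $\eps=\nu=1$ and the potential
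$$
W(x)=V(\sigma x)/(\eps\omega).
$$
We keep the symbols $\EE$, $\GG$ and $\TT$ in these units. Since $\sigma=\mu^3\nu^4\le\mu^3$, we have
\begin{equation}\label{eq:W}
\|\partial^\alpha W\|_{L^\infty}\le M\mu\,\sigma^{|\alpha|-1}\le M\mu^{3|\alpha|-2},\qquad 1\le|\alpha|\le K+1.
\end{equation}
The matrix $W$ itself may be huge, but all forces are small.

Let $W_K(X)=\sum_{|\alpha|\le K}x^\alpha\partial^\alpha W(X)/\alpha!$, and let $Y$ be a Brownian motion under a reference probability $\mathbb P_0$. For $K\le L\le2K+1$ we consider
\begin{equation}\label{eq:linear}
\begin{aligned}
\d X&=\Xi\,\d s+\d Y,\qquad \d\Xi=\d Y,\\
\d u^L&=-\big(iP_{\le L}W_K(X)+(1+i)\NN\big)u^L\,\d s+\sqrt2\,Au^L\cdot\d Y,
\end{aligned}
\end{equation}
with $u^L\in\FF_L$, a deterministic starting point $(X_0,\Xi_0)$, and $u^L_0=g\otimes\phi$, $|\phi|=1$. The operator $P_{\le L}W_K(X)$ is self-adjoint on $\FF_L$, so It\^o's formula gives
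$$
\d\|u^L\|^2=2\sqrt2\,{\rm Re}\langle u^L,Au^L\rangle\cdot\d Y .
$$
Since $A$ is bounded on $\FF_L$, the process $\|u^L\|^2$ is a positive martingale with mean one and finite moments of all orders.

By Girsanov's theorem, under the probability $\|u^K_s\|^2\,\mathbb P_0$ the process $(X,\Xi,u^K)$ solves \eqref{eq:process} up to time $s$, in the new units $q=\sigma X$, $p=\sigma\omega\Xi$. The coefficients of \eqref{eq:process} are locally Lipschitz, so this is its unique solution. In the expectation of a quadratic function of $u/\|u\|$, the density cancels the normalization. In particular,
\begin{equation}\label{eq:girsanov}
\E\,\proj{\Psi_s}=\E_0\,\proj{\Psi^K_s},\qquad\text{where}\quad \Psi^L_s=\TT(X_s,\Xi_s)u^L_s .
\end{equation}
Since $u^K_s$ is linear in $\phi$, the same observation shows that $\mathcal M^t$ is well defined. For random variables with values in $L^2$ we write $\|v\|_0=(\E_0\|v\|^2)^{1/2}$.

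\subsection{The moving frame}

\begin{lemma}\label{lem:frame}
Let $R^L=\big(W(X+x)-P_{\le L}W_K(X)\big)u^L$. Then
$$
\big\|\EE^s\big(\proj{\Psi^L_0}\big)-\E_0\,\proj{\Psi^L_s}\big\|_1\le2\int_0^s\|R^L_{s'}\|_0\,\d s' .
$$
\end{lemma}

\begin{proof}
We drop the index $L$ and put $D=-i\nabla_x$ and $Q=D-x$. Then
$$
[x_j,Q_k]=i\delta_{jk},\qquad\sqrt2A=x+iQ,\qquad\NN=\tfrac12(|x|^2+Q^2-d).
$$
Scalar phases do not affect $\proj\Psi$. After multiplication by a suitable random phase, $\TT=\TT(X,\Xi)$ satisfies the Stratonovich equation $\d\TT=i\TT\circ(x\cdot\d\Xi-D\cdot\d X)$. Its It\^o form is
$$
\d\TT=\TT\big(-iQ\cdot\d Y-\tfrac12Q^2\,\d s-i\,\Xi\cdot D\,\d s\big).
$$
We apply the product rule to $\Psi=\TT u$. The coefficient of $\d Y$ is $\TT(-iQ+\sqrt2A)u=\TT xu$. In the drift we use the identity
$$
-\tfrac12Q^2-(1+i)\NN-iQ\cdot(x+iQ)=-\tfrac12|x|^2-\tfrac i2D^2+\tfrac{id}2,
$$
whose third term is the It\^o correction. Since $\TT x=(x-X)\TT$ and $\TT(D+\Xi)=D\TT$, we obtain, after removing one more phase,
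$$
\d\Psi=(x-X)\Psi\cdot\d Y-\tfrac12|x-X|^2\Psi\,\d s-i\big(\tfrac12D^2+W(x)\big)\Psi\,\d s+i\TT R\,\d s .
$$
In the equation for $\varrho=\proj\Psi$, the first two terms produce the drift $-\frac12\sum_j[x_j,[x_j,\varrho]]$, in which $X$ cancels. All Schwartz seminorms of $\Psi$ have finite moments, locally uniformly in $s$. We may therefore take expectations and get
$$
\frac{\d}{\d s}\E_0\varrho=\GG\,\E_0\varrho+\E_0\big(i|\TT R\rangle\langle\Psi|-i|\Psi\rangle\langle\TT R|\big).
$$
The last term has trace norm at most $2\|R\|_0\|\Psi\|_0=2\|R\|_0$. Duhamel's formula and contractivity conclude the proof.
\end{proof}

\subsection{The excited states}

\begin{lemma}\label{lem:matrix}
There is $C_K'$, depending only on $K$, such that with $\gamma=C_K'\,dM\mu$ and for $c_K$ small enough,
\begin{align}
\|P_kW_K(X)P_j\|&\le\gamma^{|j-k|}\qquad(j\le2K+1,\ k\ne j),\label{eq:band}\\
\|(W(X+x)-W_K(X))P_{\le2K+1}\|&\le\gamma^{2K+2},\label{eq:taylor}
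\end{align}
uniformly in $X$.
\end{lemma}

\begin{proof}
We have $x_l=(A_l+A_l^*)/\sqrt2$. Hence $P_kx^\alpha P_j=0$ for $|\alpha|<|j-k|$, and for $|\alpha|\le K+1$ the norm of $x^\alpha P_{\le2K+1}$ is bounded by a constant $C$ depending only on $K$. By \eqref{eq:W}, the terms of degree $n\ge1$ in $W_K$ have total norm at most $CM(d\mu)^n$ on $\FF_{2K+1}$. Summing over $n\ge|j-k|$ gives \eqref{eq:band}.

The Taylor remainder is pointwise bounded by $M\mu^{3K+1}d^K\sum_l|x_l|^{K+1}$. Since $3K+1\ge2K+2$, this gives \eqref{eq:taylor}.
\end{proof}

We put $\vartheta=9\gamma$ and choose $c_K$ so small that $\vartheta\le1/2$. The next estimate is the heart of the proof. It is uniform in time and does not involve the diagonal blocks $P_jW_KP_j$, which contain the electronic Hamiltonian.

\begin{lemma}\label{lem:moments}
For all $s\ge0$ and $j\le L$,
$$
\|P_ju^L_s\|_0^2\le\tfrac32\,\vartheta^{2j},\qquad \|(1-P_{\le L})W_K(X_s)u^L_s\|_0\le C\vartheta^{L+1},
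$$
with an absolute constant $C$.
\end{lemma}

\begin{proof}
Let $n_j=\|P_ju^L\|_0^2$, so that $n_j\le1$ and $n_{L+1}=0$. The diagonal blocks are self-adjoint and drop out of It\^o's formula. By \eqref{eq:band},
$$
\dot n_j\le-2jn_j+2(j+1)n_{j+1}+2\sum_{k\ne j}\gamma^{|j-k|}\sqrt{n_jn_k}.
$$
Set $m_j=\vartheta^{-j}\sqrt{n_j}$ and $G=\sum_jm_j^2$. Since $\gamma^{|j-k|}\vartheta^{k-j}\le9^{-|j-k|}$ and $\sum_{k\neq j}9^{-|j-k|}\le\frac14$, we obtain
$$
\dot G\le-2(1-\vartheta^2)\sum_jjm_j^2+2\sum_{j\ne k}9^{-|j-k|}m_jm_k
\le-\tfrac32(G-n_0)+\tfrac12G\le\tfrac32-G .
$$
As $G(0)=1$, it follows that $G\le3/2$, which is the first bound. The second follows by summing $\gamma^{k-j}\vartheta^j=9^{j-k}\vartheta^k$ over $j\le L<k$.
\end{proof}

\section{The proof of the main result}\label{sec:proof}

\subsection{Gaussian data}
We use the auxiliary order $L=2K+1$. By \eqref{eq:taylor} and Lemma~\ref{lem:moments}, $\|R^L\|_0\le C\vartheta^{2K+2}$. Thus Lemma~\ref{lem:frame} gives
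$$
\big\|\EE^s\big(\proj{\Psi_0}\big)-\E_0\,\proj{\Psi^L_s}\big\|_1\le Cs\,\vartheta^{2K+2}.
$$

Next we compare the orders $L$ and $K$, which share the same path $(X,\Xi)$. The difference $e=u^L-u^K$ solves the linear equation in \eqref{eq:linear} with the additional drift $-i(P_{\le L}-P_{\le K})W_Ku^K$. The homogeneous equation preserves $\|\cdot\|_0$, and the additional drift is orthogonal to $\FF_K$, which contains $u^K$. Lemma~\ref{lem:moments}, applied at both orders, therefore yields
$$
\frac{\d}{\d s}\|e\|_0^2\le2\,\|(1-P_{\le K})u^L\|_0\,\|(1-P_{\le K})W_Ku^K\|_0\le C\vartheta^{2K+2}.
$$
Consequently
$$
\big\|\E_0\,\proj{\Psi^L_s}-\E_0\,\proj{\Psi^K_s}\big\|_1\le2\|e\|_0\le C\sqrt s\,\vartheta^{K+1}.
$$

By \eqref{eq:girsanov}, the error in Theorem~\ref{thm:main}(1) is at most $C(y+y^2)$ with $y=\sqrt s\,\vartheta^{K+1}$. It is also at most $2$, hence at most $C'y$. Since $\mu\sqrt s=\mu\sqrt{\omega t}=\sqrt t/\nu$, this proves (1).

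\subsection{General data}
We return to the original units. Let $\rho_0=\proj{\psi_0}$, and let $\rho_0'=\E\,\proj{\Psi_0}$ be the mixture produced by (A2). By (1) and linearity,
$$
\big\|\EE^t\rho_0'-\E\,\proj{\Psi_t}\big\|_1\le R_K(t).
$$
The Wigner function $w_g$ of $g_{(0,0)}$ is a centred Gaussian probability density. Its variances are $\sigma^2/2$ in each position variable and $\eps^2/\sigma^2$ in each momentum variable. The Wigner function of $\rho_0'$ is that of $\rho_0$ convolved twice with $w_g$. In other words,
$$
\rho_0'=\int\TT(\zeta)\rho_0\TT(\zeta)^*\,(w_g*w_g)(\zeta)\,\d\zeta .
$$
We apply Lemma~\ref{lem:disp} with $\Lambda\le\sqrt d\,M$. For $t\ge\tau_*$ it gives
$$
\|\EE^t\rho_0-\EE^t\rho_0'\|_1\le CdM\Big(\frac{\tau_*\sigma}\eps+\frac{\tau_*^2}\sigma\Big)=CdM\mu\big(\omega\tau_*+(\omega\tau_*)^2\big).
$$
Since $\omega\tau_*=\mu^{-2/5}$, the right hand side is at most $2CdM\mu^{1/5}$. This proves (2).

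\subsection{Observables}
We may assume that $a$ is Hermitian. The operator $\op(a)$ is bounded by the Calder\'on--Vaillancourt theorem. By Lemma~\ref{lem:moments},
$$
\E\|\Psi_t-g_{z_t}\otimes\phi_t\|^2=\|(1-P_0)u^K\|_0^2\le C\vartheta^2 .
$$
Moreover, since $\sigma^2\le\eps^2/\sigma^2\le\mu^2$,
$$
\langle g_z\otimes\phi,\op(a)\,g_z\otimes\phi\rangle=\langle\phi,(w_g*a)(z)\phi\rangle=\langle\phi,a(z)\phi\rangle+O(\mu^2)
$$
for $|\phi|\le1$. Hence (2) shows that $\langle\psi_0,\EE^{t*}\op(a)\,\psi_0\rangle$ differs from
$$
\E\langle\phi_t,a(z_t)\phi_t\rangle=\langle\psi_0,{\rm op}^g_\eps(\mathcal M^ta)\psi_0\rangle
$$
by $O(\mu^{1/5}+R_K(t))$. The supremum over normalized $\psi_0$ gives (3). \qed

\section{The Landau--Zener regime}\label{sec:LZ}

In this section $V$ is given by \eqref{eq:avoided} and $\nu\to0$. The condition $\nu/\eps\to\infty$ is needed only from \S\ref{sec:many} on.

We say that a sequence of density matrices $\rho^\eps$ has \emph{law} $m$, a measure on $\R^{2d}\times\{1,2\}$, if $\tr(\rho^\eps\op(a))\to\int a\,\d m$ for all diagonal test symbols $a$. Every sequence has a subsequence with a law, whose mass is at most one \cite[Chapter~5]{Zw}. If $m$ has mass one and a real function $h\in\mathcal C_c^\infty(\R^{2d})$ equals one near its support, then
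\begin{equation}\label{eq:cut}
\|\rho^\eps-\op(h)\rho^\eps\op(h)\|_1\to0 .
\end{equation}
Away from $S$, each component of the law is transported by its own flow, see Lemma~\ref{lem:transport}.

\subsection{A monotone observable}
Fix a transverse point $z^*=(q^*,p^*)$. Put $y=\pm(E_1-E_2)$, with the sign chosen such that $v=p\cdot\nabla y(q)$ is positive near $z^*$. Let $\ell=\sqrt\eps$ if $\theta<\infty$ and $\ell=\delta$ if $\theta=\infty$, and let $\lambda=\delta/\ell$. Then $V=\frac12(E_1+E_2)+\ell\,\mathsf h(q,y/\ell)$ with
$$
\mathsf h(q,Y)=\begin{pmatrix}\pm Y/2&\lambda c(q)\\ \lambda\bar c(q)&\mp Y/2\end{pmatrix}.
$$

We use Hermitian symbols $b(q,p,Y)$ that are compactly supported in $(q,p)$ and bounded with all derivatives, uniformly in $\eps$. We set $b^\eps=b(q,p,y(q)/\ell)$. After the dilation $q=\ell q'$, these are standard symbols for the semi-classical parameter $\eps/\ell$. Hence $\op(b^\eps)$ is bounded, and the sharp G\aa rding inequality for systems gives $\op(b^\eps)\ge-C\eps/\ell$ whenever $b^\eps\ge0$.

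The commutator $[V,\op(b^\eps)]$ equals $\op([V,b^\eps])+O(\eps)$, because the remainder involves only $p$-derivatives of $b^\eps$. The kinetic term and the noise term of $\GG^*$ act exactly on symbols, as $p\cdot\nabla_q$ and $\frac{\nu^2}2\Delta_p$. Therefore
\begin{equation}\label{eq:D}
\GG^*\op(b^\eps)=\ell^{-1}\op\big((\DD b)^\eps\big)+O(1),\qquad \DD b=v\,\partial_Yb+i\frac{\ell^2}\eps[\mathsf h,b].
\end{equation}
Let $T_1=T(z^*)$ and $T_2=1-T(z^*)$.

\begin{lemma}\label{lem:super}
Let $j\in\{1,2\}$ and $0<\eta<1$. There are a neighbourhood $O$ of $z^*$ and, for small $\eps$, a Hermitian symbol $b$ on $O\times\R$ such that $b$ and $\DD b$ are uniformly bounded with all derivatives, $\DD b\ge0$, and
$$
b\le e_je_j^*+o(1)\quad(Y\to+\infty),\qquad b_{11}\ge T_j-\eta-o(1)\quad(Y\to-\infty).
$$
Here $o(1)$ tends to zero as $|Y|\to\infty$ and $\eps\to0$, uniformly on $O$.
\end{lemma}

\begin{proof}
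Suppose first that $\theta<\infty$. We regard $(q,p,\lambda)$ as parameters close to $(z^*,\sqrt\theta)$. Let $\UU(Y)$ be the unitary solution of
$$
iv\,\partial_Y\UU=\mathsf h\,\UU,\qquad\UU(0)={\rm Id}.
$$
If $b=\UU F\UU^*$, then $\DD b=v\,\UU F'\UU^*$. So we need $F$ to be nondecreasing in $Y$.

For $|Y|\ge1$, let $\Pi_k=e_ke_k^*+O(1/|Y|)$ be the eigenprojectors of $\mathsf h$. They satisfy $\partial_Y\Pi_k=O(Y^{-2})$. For a large constant $\Gamma$, the symbols
$$
b_+=\Pi_j-\frac\Gamma Y\quad(Y\ge1),\qquad b_-=(T_j-\eta)\Pi_1-\frac1\eta\Pi_2-\frac\Gamma Y\quad(Y\le-1)
$$
satisfy $\DD b_\pm=v\,\partial_Yb_\pm\ge0$. Thus $F_\pm=\UU^*b_\pm\UU$ are nondecreasing.

Let $S_R=\UU(R)\UU(-R)^*$. The Landau--Zener formula \cite{Ze} states that $|(S_R)_{j1}|^2\to T_j$ as $R\to\infty$, at the parameter value $(z^*,\sqrt\theta)$. Consider the matrix
$$
S_R^*\,b_+(R)\,S_R-b_-(-R).
$$
Up to errors that vanish as $R\to\infty$, its first diagonal entry is $\eta$, its second is at least $1/\eta$, and its off-diagonal entries have modulus at most $1/2$. It is therefore positive definite for some large $R$, which we fix. Equivalently, $F_+(R)>F_-(-R)$. This inequality persists for nearby parameters.

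Choose smooth functions $0\le\chi_\pm\le1$ that vanish for $\pm Y\le R$ and equal one for $\pm Y\ge R+1$. Choose also $\chi_0\ge0$ in $\mathcal C_c^\infty((-R,R))$ with integral one. Define $F$ by $F=F_-$ for $Y\le-R-1$ and
$$
F'=\chi_-F_-'+\chi_+F_+'+\chi_0\,\Delta ,
$$
where the matrix $\Delta$, independent of $Y$, is chosen such that $F=F_+$ for $Y\ge R+1$. Then $\Delta\ge F_+(R)-F_-(-R)>0$. Hence $F'\ge0$, and $b=\UU F\UU^*$ has all the required properties, since it equals $b_\pm$ for $\pm Y\ge R+1$.

If $\theta=\infty$, then $T_1=0$, and we take $b=0$ for $j=1$. For $j=2$, let $\Pi$ be the eigenprojector of $\mathsf h$ that tends to $e_1e_1^*$ as $Y\to-\infty$. It is smooth near $q^*$ because $c(q^*)\ne0$, and it tends to $e_2e_2^*$ as $Y\to+\infty$. The matrix $\partial_Y\Pi$ is off-diagonal with respect to $\Pi$, and the gap of $\mathsf h$ is comparable to $1+|Y|$. So the equation $i[\mathsf h,b_1]=-v\,\partial_Y\Pi$ has a Hermitian solution $b_1$ that is a symbol of order $-3$ in $Y$. Then
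$$
b=\Pi+\frac\eps{\delta^2}\,(b_1+\Gamma\arctan Y)
$$
satisfies $\DD b=\eps\delta^{-2}v\,\big(\partial_Yb_1+\Gamma/(1+Y^2)\big)\ge0$ for large $\Gamma$.
\end{proof}

\subsection{One passage}

\begin{lemma}\label{lem:passage}
Let $\tau_0>0$ be small enough, depending on $z^*$. If $\rho^\eps$ has the law $\delta_{(\Phi_1^{-\tau_0}z^*,1)}$, then $\EE^{2\tau_0}\rho^\eps$ has the law $\sum_jT_j\,\delta_{(\Phi_j^{\tau_0}z^*,j)}$. The same holds with the two labels exchanged.
\end{lemma}

\begin{proof}
We take $\tau_0$ so small that $v>0$ along both flows, for times $|t|\le2\tau_0$ and starting points near $z^*$. Put $\rho_t=\EE^{t+\tau_0}\rho^\eps$. Let $m^t$ denote its law along a subsequence, at the finitely many times that we use.

Take $b$ from Lemma~\ref{lem:super}, and $\chi\in\mathcal C_c^\infty(O)$ with $0\le\chi\le1$ and $\chi=1$ near $z^*$. Since $\DD(\chi b)=\chi\DD b\ge0$ and $\eps/\ell^2\le1$, equation \eqref{eq:D} and G\aa rding's inequality give $\GG^*\op(\chi b^\eps)\ge-C_\eta$. For small $\tau>0$, Lemma~\ref{lem:transport} shows that $m^{-\tau}$ is the unit mass at $(\Phi_1^{-\tau}z^*,1)$, where $y<0$. Integration from $-\tau$ to $\tau$ yields
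\begin{equation}\label{eq:lower}
\liminf_{\eps\to0}\tr\big(\rho_\tau\op(\chi b^\eps)\big)\ge T_j-\eta-2C_\eta\tau .
\end{equation}

We now locate $m^\tau$. By \eqref{eq:cut}, we may assume that the second moments of $\rho_{-\tau}$ about $\Phi_1^{-\tau}z^*$ tend to zero. The Heisenberg equations show that
$$
U_t^*\hat pU_t-\hat p-\nu B_t\qquad\text{and}\qquad U_t^*\hat qU_t-\hat q-t\hat p-\nu\int_0^tB
$$
are bounded operators, with norms $O(t)$ and $O(t^2)$. Since $\nu\to0$, the measure $m^\tau$ has mass one, and
$$
\int|p-p^*|^2\,\d m^\tau=O(\tau^2),\qquad\int|q-q^*-\tau p^*|^2\,\d m^\tau=O(\tau^4).
$$
By Chebyshev's inequality, all but $O(\tau)$ of its mass lies above
$$
Z_\tau=\{|p-p^*|\le\tau^{1/2},\ |q-q^*-\tau p^*|\le\tau^{3/2}\}.
$$
On $Z_\tau$ we have $y=v(z^*)\tau+O(\tau^{3/2})>0$. Thus $b^\eps\le e_je_j^*+o(1)$ near $Z_\tau$, while $b^\eps$ is bounded everywhere. G\aa rding's inequality and \eqref{eq:lower} give
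$$
m^\tau(Z_\tau\times\{j\})\ge T_j-\eta-C_\eta'\tau .
$$

The trajectories issued from $Z_\tau$ do not meet $S$ during the remaining time $\tau_0-\tau$. By Lemma~\ref{lem:transport}, $m^{\tau_0}$ gives at least the same mass to a ball of radius $O(\tau^{1/2})$ around $(\Phi_j^{\tau_0}z^*,j)$. Letting first $\tau\to0$ and then $\eta\to0$, we find an atom of mass at least $T_j$ at that point. Since $T_1+T_2=1$, this determines $m^{\tau_0}$, independently of the subsequence.
\end{proof}

\subsection{Many passages}\label{sec:many}
From now on $\nu/\eps\to\infty$.

\begin{lemma}\label{lem:dirac}
If $z\in\Omega_t$ and $\rho^\eps$ has a law $m$ of mass one carried by $\{z\}\times\{1,2\}$, then
$\tr(\op(a)\,\EE^t\rho^\eps)\to\int\LL^ta\,\d m$ for every diagonal test symbol $a$.
\end{lemma}

\begin{proof}
Let $t_1<\dots<t_n$ be the times at which some branch meets $S$. We show by induction that $\EE^{t'}\rho^\eps$ has the law of the hopping process at all other times $t'\le t$. Between the times $t_k$ this follows from Lemma~\ref{lem:transport}. It remains to pass from $t_k-\tau$ to $t_k+\tau$, for small $\tau$.

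At time $t_k-\tau$ the state, which we call $\rho$, has a law carried by finitely many points $z_i\in\R^{2d}$. Choose real cut-off functions $h_i$ with disjoint supports, equal to one near $z_i$. By \eqref{eq:cut},
$$
\rho=\sum_{i,l}\op(h_i)\rho\,\op(h_l)+o(1)
$$
in trace norm. For $i\neq l$, estimate \eqref{eq:micro} gives
$$
\big\|\EE^{2\tau}\big(\op(h_i)\rho\,\op(h_l)\big)\big\|_1\le\sup_{\|A\|\le1}\big\|\op(h_l)\,(\EE^{2\tau*}A)\,\op(h_i)\big\|\to0 .
$$
So each point $z_i$ can be treated separately.

If no branch through $z_i$ meets $S$ at time $t_k$, we apply Lemma~\ref{lem:transport}. If one does, we claim that for small $\tau$ no branch with the other label passes through $z_i$. Otherwise two branches with different labels would coincide at the times $t_k-\tau$ for a sequence $\tau\to0$, and hence at time $t_k$. This is impossible, because $\nabla E_1\ne\nabla E_2$ at a transverse point, so that their momenta at time $t_k-\tau$ differ by $\pm\tau\nabla(E_1-E_2)+o(\tau)$. Thus the piece at $z_i$ has a law on a single level, and Lemma~\ref{lem:passage} applies.
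\end{proof}

\subsection{Proof of Theorem~\ref{thm:LZ}}
We may assume that $a$ is real. Choose a real $f_1\in\mathcal C_c^\infty(\Omega_t)$ equal to one on the support of $f$, and consider the self-adjoint operator
$$
J=\op(f_1)\,(\EE^{t*}\op(a))\,\op(f_1)-\op(f_1^2\LL^ta).
$$
By \eqref{eq:micro}, $[\op(h),J]\to0$ for every scalar test function $h$, and $\op(f)J$ differs by $o(1)$ from the operator in the theorem. It suffices to prove $\|J\|\to0$.

If this fails, then along a subsequence there are unit vectors $\psi^\eps$ and a real number $\varkappa\ne0$ with $(J-\varkappa)\psi^\eps\to0$. Since $J$ is microlocally supported in ${\rm supp}\,f_1$, a further subsequence of $\psi^\eps$ has a law of mass one carried by that set. Pick $z$ in its support.

If $h(z)\ne0$, then $\op(h)\psi^\eps$ is bounded away from zero in norm, and $(J-\varkappa)\op(h)\psi^\eps\to0$. We shrink the support of $h$ to $z$, normalize, and extract a diagonal sequence. This gives unit vectors $\widetilde\psi^\eps$ with $(J-\varkappa)\widetilde\psi^\eps\to0$ and with a law of mass one on $\{z\}\times\{1,2\}$. Lemma~\ref{lem:dirac} then gives $\langle\widetilde\psi^\eps,J\widetilde\psi^\eps\rangle\to0$, contradicting $\varkappa\ne0$. \qed

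\section{Sharpness of the thresholds}\label{sec:sharp}

We prove Proposition~\ref{prop:sharp}.

\subsection{The threshold $\eps$}
Let $z^*$ be transverse, so that $0<T=T(z^*)<1$, and let $t=2\tau$ be small. Choose $\psi'$ with the law $\delta_{(\Phi_1^\tau z^*,1)}$, and put $\psi=\e^{itH/\eps}\psi'$. Complex conjugation reverses time and momentum and replaces $c$ by $\bar c$. Hence Lemma~\ref{lem:passage} with $\nu=0$ shows that $\psi$ has the law
$$
T\,\delta_{(\Phi_1^{-\tau}z^*,1)}+(1-T)\,\delta_{(\Phi_2^{-\tau}z^*,2)}.
$$
For small $\tau$ both points belong to $\Omega_t$. The conclusion of Theorem~\ref{thm:LZ} would imply that the population of the first level at time $t$ tends to $T^2+(1-T)^2<1$.

However, the translations in \eqref{eq:U} do not change populations. By \eqref{eq:duhamel},
$$
\E\|\widetilde U^r_t\psi-\psi'\|\le Ct^{5/2}\nu/\eps .
$$
If $\nu=O(\eps)$, the population is therefore at least $1-Ct^{5/2}-o(1)$. For small $t$ this is a contradiction.

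\subsection{The threshold $\eps^{1/6}$}
In the units of \S\ref{sec:units}, we have $W=\mu\,{\rm diag}(x,-x)$ and $s=\mu^{-1/2}$. The solution $\psi_s$ without noise has two components of equal norm. In the mean square sense, their positions are $O(1)$ and their momenta are $\mp\mu^{1/2}+O(1)$. By \eqref{eq:duhamel} and \eqref{eq:U},
$$
\E\|U_s\psi_0-\psi_s\|\le C\big(\mu s^{5/2}+\mu^{1/2}s^{3/2}+s^{1/2}\big)=O(\mu^{-1/4}).
$$
So the averaged state is $o(1)$-close to $\proj{\psi_s}$.

A normalized packet with profile in $\FF_K$ has momentum variance $O(1)$. It is therefore almost orthogonal to at least one of the two components, and its squared overlap with $\psi_s$ is at most $1/2+o(1)$. Testing against the observable $2\proj{\psi_s}-1$ proves the claim. \qed

\appendix
\section{Proof of classical transport}\label{app}

\begin{lemma}\label{lem:transport}
Let $V$ be as in \eqref{eq:avoided}. Let $a\in\mathcal C_c^\infty(\R^{2d})$ be such that the supports of $a_s=a\circ\Phi_j^s$, $0\le s\le t$, do not meet $S\times\R^d$. Then
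$$
\big\|\EE^{t*}\op(a\,e_je_j^*)-\op(a_t\,e_je_j^*)\big\|=O(\delta+\eps+\nu^2).
$$
\end{lemma}

\begin{proof}
Near these supports, $V$ has an eigenprojector $\Pi=e_je_j^*+O(\delta)$, where the estimate holds with all derivatives. Since $[V,\Pi]=0$, symbolic calculus shows that $\GG^*\op(a_s\Pi)$ equals
$$
\op\Big(p\cdot\nabla_q(a_s\Pi)-\tfrac12\nabla_pa_s\cdot(\nabla V\,\Pi+\Pi\,\nabla V)\Big)+O(\eps+\nu^2).
$$
The symbol in this expression is
$$
(p\cdot\nabla_qa_s-\nabla E_j\cdot\nabla_pa_s)\Pi+O(\delta)=\partial_sa_s\,\Pi+O(\delta).
$$
We integrate the derivative of $s\mapsto\EE^{(t-s)*}\op(a_s\Pi)$ over $[0,t]$ and use contractivity.
\end{proof}

\end{document}
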